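\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Spinc}{\textnormal{Spin}^c}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{An Excision Theorem for Separating Surfaces\\ in Heegaard Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_1$ be a closed, oriented 3-manifold with two components, each cut in two by a surface of genus $g\geq2$, and let $Y_2$ be obtained by exchanging two of the four pieces. We show that excision holds asymptotically for the total Heegaard Floer homology. If the pieces are glued by a random mapping class of length $n$, then $\dim\HF(Y_1)/\dim\HF(Y_2)$ tends to $1$, uniformly in the pieces. The proof rests on a deterministic inequality, which bounds the Floer homology of any gluing by a bilinear expression in finitely many handlebody fillings of the two sides. As an application, we show that $\log\dim\HF$ of a random 3-manifold satisfies a law of large numbers and a central limit theorem, with a growth rate strictly larger than that of the first homology. In particular, the Floer homology of a random integer homology sphere grows exponentially.
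\end{abstract}

\section{Introduction}

An excision theorem compares Floer homology before and after the following operation. Start with a closed, oriented 3-manifold $Y_1$ which contains two disjoint connected surfaces $\Sigma_1$ and $\Sigma_2$ of genus $g$, identified by an orientation-preserving diffeomorphism. Cut along both surfaces, and glue the positive side of each one to the negative side of the other. Call the result $Y_2$.

The first such theorem is due to Floer, for tori in instanton homology (see \cite{BD}). Kronheimer and Mrowka extended it to higher genus and to monopoles, and built their sutured invariants on it \cite{KM}. The Heegaard Floer versions are due to Ye and to Bagherifard.

\begin{thm}[{\cite[Theorem A.1.30]{Ye}, \cite[Theorem 1.2]{Ba}}]\label{known}
Suppose that $\Sigma_1$ and $\Sigma_2$ are non-separating and that their union meets every component of $Y_1$. If $g\geq2$, then $HF^+(Y_1)$ and $HF^+(Y_2)$ have isomorphic summands in the $\Spinc$ structures with $\langle c_1,[\Sigma_i]\rangle=2g-2$. If $g=1$, they become isomorphic after twisting by the Novikov field, using compatible classes in $H^2(Y_i;\mathbb{R})$ which are nonzero on the two tori.
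\end{thm}

A separating surface is null-homologous, so it has no extremal $\Spinc$ structure and no class to twist by. Yet separating surfaces, Heegaard surfaces among them, are the ones that every 3-manifold contains. The purpose of this paper is to find what remains of excision for these surfaces and for the whole of $\HF$.

Fix a closed, connected, oriented surface $\Sigma$ of genus $g$. A \emph{marked manifold} is a compact, connected, oriented 3-manifold $X$ with an orientation-preserving identification $\partial X=\Sigma$. The mapping class group $\Mod(\Sigma)$ acts on marked manifolds by changing the identification. We work over $\F=\mathbb{Z}/2\mathbb{Z}$ and write
\[
\langle X,X'\rangle=\dim\HF(-X\cup_\Sigma X').
\]
The Floer homology of a disjoint union is the tensor product. Thus excision along separating surfaces would say that $\langle X_1,X_2\rangle\langle X_3,X_4\rangle=\langle X_1,X_4\rangle\langle X_3,X_2\rangle$. This is false. If $X_1=X_2$ and $X_3=X_4$ are the two handlebodies of a Heegaard splitting of $L(p,1)$, the two sides are $4^g$ and $p^2$. We will see that it becomes true in the limit for almost every gluing map.

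Let $\cI\subset\Mod(\Sigma)$ be the Torelli group. Call a probability measure $\mu$ on $\Mod(\Sigma)$ \emph{admissible} if its support is finite and generates, as a semigroup, a subgroup which contains a finite-index subgroup of $\cI$. The uniform measure on a finite symmetric generating set of $\Mod(\Sigma)$ is admissible; this is the model of Dunfield and Thurston \cite{DT}. For $g\geq3$, so is the uniform measure on a finite symmetric generating set of $\cI$, which exists by \cite{Jo}. Write $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. The main result is the following.

\begin{thm}\label{main}
Let $g\geq2$, let $\mu$ be admissible, and let $\eta>0$. There are constants $C,c>0$ with the following property. For arbitrary marked manifolds $X_1,\dots,X_4$, let
\[
Y_1=(-X_1\cup w_nX_2)\amalg(-X_3\cup w_nX_4),\qquad
Y_2=(-X_1\cup w_nX_4)\amalg(-X_3\cup w_nX_2),
\]
so that $Y_2$ is obtained from $Y_1$ by excision along two separating surfaces. Then
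\[
\bP\left(\left|\frac{\dim\HF(Y_1)}{\dim\HF(Y_2)}-1\right|>\eta\right)\leq Ce^{-cn}.
\]
\end{thm}

The constants do not depend on the four pieces. This uniformity comes from the next theorem, in which nothing is random.

\begin{thm}\label{coarse}
For each $g\geq1$ there is a finite list $\cH$ of marked handlebodies, with repetitions allowed, such that the quantity $\|X\|=\sum_{H\in\cH}\langle X,H\rangle$ has the following properties.
\begin{enumerate}
\item For all marked manifolds $X$ and $X'$, we have $\langle X,X'\rangle\leq\|X\|\,\|X'\|$.
\item If $g\geq2$, there are a finite set $\Phi\subset\cI$ and a constant $C$ such that, for all $X$ and $X'$,
\[
\|X\|\,\|X'\|\leq\max_{\phi\in\Phi}\langle X,\phi X'\rangle\leq C\,\|X\|\,\|X'\|.
\]
\end{enumerate}
\end{thm}

So excision always holds up to a bounded factor, provided that one maximizes over a fixed finite set of gluing maps.

We use these results to determine how Heegaard Floer homology is distributed on random 3-manifolds. Let $|\phi|$ be the operator norm of $\phi\in\Mod(\Sigma)$ on $\Lambda^gH_1(\Sigma;\mathbb{R})$, and let $h_0\geq0$ be the almost sure limit of $\frac1n\log|w_n|$. This is the sum of the $g$ largest Lyapunov exponents of the action on homology. It bounds the exponential growth rate of the first homology of a random Heegaard splitting.

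\begin{thm}\label{limit}
Let $g\geq2$ and let $\mu$ be admissible. There are constants $h$ and $\sigma>0$, depending only on $\mu$, such that the following hold for any marked manifolds $X,X'$ and $Y_n=-X\cup w_nX'$.
\begin{enumerate}
\item $\frac1n\log\dim\HF(Y_n)\to h$ almost surely.
\item $\big(\log\dim\HF(Y_n)-hn\big)/(\sigma\sqrt n)$ converges in law to a standard Gaussian.
\item $h>h_0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{splittings}
In Theorem \ref{limit}, suppose that $X$ and $X'$ are handlebodies.
\begin{enumerate}
\item There is $c>0$ such that, almost surely, $\dim\HF(Y_n)\geq e^{cn}|H_1(Y_n;\mathbb{Z})|$ for all large $n$ for which $H_1(Y_n;\mathbb{Z})$ is finite.
\item If $\mu$ is supported in $\cI$ and $-X\cup X'=S^3$, then the $Y_n$ are integer homology spheres and $\dim\HF(Y_n)=e^{hn+o(n)}$ almost surely, with $h>0$.
\item If $\mu$ is symmetric, its support generates $\Mod(\Sigma)$, and $X=X'$, then the ratio of $\log\dim\HF(Y_n)$ to the hyperbolic volume of $Y_n$ converges in probability to a positive constant.
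\end{enumerate}
\end{cor}

The behavior on random 3-manifolds has been studied for homology \cite{DT,Ko}, quantum invariants \cite{DW}, the Casson invariant \cite{LMW}, and hyperbolic geometry \cite{Ma,Vi}. We know of no earlier limit theorem for the dimension of Floer homology. Bordered Floer homology \cite{LOT} bounds $\langle X,X'\rangle$ in terms of the bordered complexes, and in genus one it expresses $\langle X,X'\rangle$ through intersections of immersed curves \cite{HRW}. Theorem \ref{coarse} involves closed manifolds only. Finite generation of bordered 3-manifolds under surgery triangles was announced by Baldwin and Bloom and studied by L.~Culler. That gives a bound on $\langle X,X'\rangle$ by fillings of $X$, with a constant depending on $X'$. The point of Theorem \ref{coarse}(1) is that the bound is bilinear.

Several of our methods have antecedents. As in the proofs of Theorem \ref{known}, we modify a product cobordism near a surface; here we insert a Lefschetz fibration. Deducing generation from the vanishing of a composition of Dehn twist maps is an idea of Seidel \cite[Section 5]{Se}. Theorem \ref{coarse}(2) is an analogue of a theorem of Abels, Margulis and Soifer on linear groups \cite{AMS}. Our decomposition of the random walk follows Gou\"ezel \cite{Go}, and the passage from bounded defects to a central limit theorem follows Mathieu and Sisto \cite{MS}.

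\emph{Outline of the paper.} Section \ref{sec2} collects the facts about cobordism maps and twisted coefficients that we need. Theorem \ref{coarse} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Theorem \ref{limit} and Corollary \ref{splittings}.

\section{Background on Heegaard Floer theory with twisted coefficients}\label{sec2}

\subsection{Gluing and twisting}

We will use the K\"unneth formula $\HF(Y\#Y')\cong\HF(Y)\otimes\HF(Y')$, the equality $\dim\HF(-Y)=\dim\HF(Y)$, and the inequality $\dim\HF(Y)\geq|H_1(Y;\mathbb{Z})|$ for rational homology spheres \cite{OS1}. In particular,
\[
\langle X,X'\rangle=\langle X',X\rangle=\langle\phi X,\phi X'\rangle\qquad\text{for }\phi\in\Mod(\Sigma).
\]

A \emph{cut system} $\alpha$ consists of $g$ disjoint curves on $\Sigma$ with connected complement. It determines a marked handlebody $H_\alpha$ in which the curves bound disks. We write $T_c$ for the Dehn twist along a curve $c$, and $T_\alpha$ for the product of the twists along $\alpha$.

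Let $c$ lie on a copy of $\Sigma$ in a closed manifold $Y$. Denote by $Y(k)$ the result of regluing along this copy by $T_c^k$, and by $Y(\infty)$ the result of surgery on $c$ with the surface framing. The manifolds $Y(k)$ are the integral surgeries on the dual knot in $Y(\infty)$, and increasing $k$ by one changes the framing by one meridian. If $Y=-X\cup X'$ and $c$ is non-separating, then $Y(\infty)$ is obtained by attaching a 2-handle along $c$ to each of $X$ and $X'$ and gluing along the resulting surface of genus $g-1$. Surgery on a whole cut system $\alpha$ gives
\begin{equation}\label{cut}
(-X\cup H_\alpha)\,\#\,(-H_\alpha\cup X').
\end{equation}

The kernel of $H_1(\Sigma;\mathbb{Q})\to H_1(X;\mathbb{Q})$ is a Lagrangian subspace. Two marked manifolds are \emph{transverse} if their Lagrangians are transverse. If $X$ is transverse to a handlebody $H$, then $H_2(X;\mathbb{Q})\to H_2(-X\cup H;\mathbb{Q})$ is onto, by the Mayer--Vietoris sequence.

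\subsection{Cobordism maps}

A connected cobordism $W$ between connected 3-manifolds, with a path joining the basepoints, induces maps $F_{W,\mathfrak t}$ on $\HF$ for $\mathfrak t\in\Spinc(W)$ \cite{OS3,Ze}. Let $F_W$ be their sum, which is finite. These sums satisfy $F_{W_2\circ W_1}=F_{W_2}\circ F_{W_1}$. If $\mathfrak t$ is torsion on both ends, then $F_{W,\mathfrak t}$ shifts the absolute grading by
\begin{equation}\label{degree}
\tfrac14\big(c_1(\mathfrak t)^2-2\chi(W)-3\operatorname{sign}(W)\big).
\end{equation}
If $V$ is a connected 4-manifold with connected boundary, let $\theta_V\in\HF(\partial V)$ be the image of the generator of $\HF(S^3)$ under $F_{V\setminus B^4}$. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] The cobordism $(Y\times I)\natural V$ from $Y$ to $Y\#\partial V$ induces $x\mapsto x\otimes\theta_V$. This is seen by forming the connected sum at the basepoint, so that no polygon counted by the map crosses the neck.
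\item[(F2)] Let $K\subset Y$ be a knot with framing $\lambda$, and let $W$ be the corresponding 2-handle cobordism. Then $F_W:\HF(Y)\to\HF(Y_\lambda(K))$ lies in an exact triangle whose third term is $\HF(Y_{\lambda+1}(K))$ \cite{OS1,OS4}.
\item[(F3)] If $\HF(Y,\mathfrak s)\neq0$, then $c_1(\mathfrak s)$ vanishes on every embedded torus \cite[Theorem 7.1]{OS1}.
\item[(F4)] If $b_2^+(W)>0$, then $W$ induces zero on $HF^\infty$ \cite[Lemma 8.2]{OS3}. The reduced Floer homology of $T^3$ vanishes \cite[Section 8]{OS2}.
\end{enumerate}

\subsection{Twisted coefficients and surgery triangles}

An oriented link $\ell_1\cup\dots\cup\ell_p$ in $Y$ defines a homomorphism from $H^1(Y)\cong H_2(Y)$ to the units of $\F[t_1^{\pm1},\dots,t_p^{\pm1}]$, by $a\mapsto\prod t_i^{a\cdot \ell_i}$. So any module $M$ over this ring gives a twisted complex $\CF(Y;M)$, with homology $\HF(Y;M)$ \cite[Section 8]{OS1}. Up to isomorphism it depends on the link only through this homomorphism, and it satisfies the K\"unneth formula.

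\begin{prop}\label{triangle}
Let $K\subset Y$ be a knot disjoint from the link above, let $\lambda$ be a framing of $K$, and let $N\geq1$. There is an exact triangle relating
\[
\HF(Y_\lambda(K);M),\qquad\HF(Y_{\lambda+N}(K);M),\qquad\HF\big(Y;M\otimes\F[t]/(t^N-1)\big),
\]
where the variable $t$ is associated to $K$.
\end{prop}

This is the triangle of \cite[Theorem 3.1]{OS5}; see also \cite{HM} for arbitrary framed knots. In \cite{OS5} the knot is assumed to be null-homologous only in order to untwist the third term. The module $M$ does not affect the proof. Indeed, one can choose the diagram so that the $\ell_i$ are cores of the $\alpha$-handlebody. Then $M$ is a local system on $\mathbb{T}_\alpha$, whereas the polygon counts which establish exactness involve only the other sets of curves.

We also need the following nonvanishing theorem, which builds on work of Ni \cite{Ni}.

\begin{thm}[{\cite[Theorem 1.1]{AL}}]\label{nonzero}
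For a homomorphism $\omega:H_2(Y)\to\mathbb{Z}$, the twisted group $\HF(Y;\F(t)_\omega)$ vanishes if and only if $Y$ contains a sphere $S$ with $\omega([S])\neq0$.
\end{thm}

Taking $\omega=0$ shows that $\langle X,X'\rangle\geq1$ always holds.

\begin{lemma}\label{line}
Let $f(k)=\dim\HF(Y(k))$ for $k\in\mathbb{Z}\cup\{\infty\}$. For integers $k\neq k'$,
\[
|f(k+1)-f(k)|\leq f(\infty)\leq f(k)+f(k').
\]
Hence, for all but at most one $k\in\{1,\dots,q\}$, both $f(0)$ and $f(\infty)$ are at most $(2q+1)f(k)$.
\end{lemma}

\begin{proof}
The first inequality follows from (F2). Let $D$ be the complex of $Y(\infty)$ over $\F[t^{\pm1}]$, twisted by the dual knot, and let $N=|k-k'|$. By Proposition \ref{triangle},
\[
f(k)+f(k')\geq\dim H_*(D/(t^N-1)).
\]
Since the ring is a principal ideal domain, $D$ is a sum of free rank one complexes and two-term complexes given by multiplication by some $P\neq0$. These contribute $N$ and $2\deg\gcd(P,t^N-1)$ respectively. Each contribution is at least its value for $N=1$, which proves the second inequality.

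It follows that at most one $k$ has $f(k)<f(\infty)/2$. For every other $k\in\{1,\dots,q\}$ we have $f(0)\leq f(k)+qf(\infty)\leq(2q+1)f(k)$.
\end{proof}

In the next two lemmas, $N$ is a power of $2$ and $R_N=\F[t_1,\dots,t_p]/(t_1^N-1,\dots,t_p^N-1)$. Note that $t^N-1=(t-1)^N$.

\begin{lemma}\label{large}
Let $c_1,\dots,c_p$ be curves on disjoint copies of $\Sigma$ in $Y$. Let $Y^N$ be obtained by regluing by $T_{c_i}^{\pm N}$ for every $i$, with any choice of signs. For $J\subset\{1,\dots,p\}$, let $Y_J$ be obtained from $Y$ by surface-framed surgery on the $c_i$ with $i\in J$. Let $Z=Y_{\{1,\dots,p\}}$, twisted by the dual link. Then
\[
\big|\dim\HF(Y^N)-\dim\HF(Z;R_N)\big|\leq N^{p-1}\sum_J\dim\HF(Y_J).
\]
\end{lemma}

\begin{proof}
Let $Z_i$ be obtained by surgery on $c_1,\dots,c_i$ and regluing along the remaining curves. Let $R^{(i)}$ be the analogue of $R_N$ in the first $i$ variables, and put $d_i=\dim\HF(Z_i;R^{(i)})$. We have to bound $|d_0-d_p|$.

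Apply Proposition \ref{triangle} to the dual knot of $c_i$ in $Z_i$, with $M=R^{(i-1)}$. This gives
\[
|d_i-d_{i-1}|\leq\dim\HF(Z_i';R^{(i-1)}),
\]
where $Z_i'$ differs from $Z_i$ in that nothing is done along $c_i$. The module $R^{(i-1)}$ has a filtration with $N^{i-1}$ trivial one-dimensional quotients. So the right side is at most $N^{i-1}\dim\HF(Z_i')$. By the first inequality of Lemma \ref{line}, applied to $c_{i+1},\dots,c_p$, this is at most $\sum_JN^{|J|}\dim\HF(Y_J)$, where $J$ runs over the sets which contain $1,\dots,i-1$ but not $i$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{generic-rank}
If $Y$ contains no non-separating sphere, then $\dim\HF(Y;R_N)\geq N^p$ for the twisting defined by any $p$-component link.
\end{lemma}

\begin{proof}
The rank of the differential over $\F(t_1,\dots,t_p)$ is preserved by some substitution $t_i=t^{a_i}$. So Theorem \ref{nonzero} gives $\HF(Y;\F(t_1,\dots,t_p))\neq0$.

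Introduce variables $x_{ij}$ for $1\leq i\leq p$ and $1\leq j\leq N$. Consider the algebra over $\F[x_{ij}^{\pm1}]$ generated by the $t_i$, with relations $\prod_j(t_i-x_{ij})=0$. It is free of rank $N^p$, and setting all $x_{ij}=1$ gives $R_N$. Over the field $\F(x_{ij})$ it is a product of $N^p$ copies of that field, and in each factor the $t_i$ are algebraically independent over $\F$. So the homology over this field has dimension at least $N^p$. Specialization can only lower the rank of the differential.
\end{proof}

\section{Proof of Theorem \ref{coarse}}\label{sec3}

\subsection{A vanishing theorem and the upper bound}

\begin{prop}\label{vanishing}
For each $g\geq1$ there is a sequence $c_1,\dots,c_k$ of non-separating curves on $\Sigma$ with the following property. Let $Y=-X\cup X'$, and place the $c_i$ on successive parallel copies of $\Sigma$. Let $W$ be obtained from $Y\times I$ by attaching 2-handles along the $c_i$, with framing $-1$ relative to the surface. Then $F_W=0$.
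\end{prop}

\begin{proof}
We will choose the curves so that the product of their twists is trivial. They are then the vanishing cycles of a Lefschetz fibration $V\to D^2$ with $\partial V=\Sigma\times S^1$. Let $A\subset\HF(\Sigma\times S^1)$ be the sum over the $\Spinc$ structures with $\langle c_1,[\Sigma]\rangle=0$. The group $H_2(\Sigma\times S^1)$ is spanned by $[\Sigma]$ and by tori. So by (F3), $A$ is supported in the torsion $\Spinc$ structure, and it is a finite-dimensional graded vector space.

\emph{Step 1. The curves can be chosen so that the component of $\theta_V$ in $A$ is zero.} We use two classical fibrations (see \cite[Chapter 8]{GS}).

For $g=1$, take the relation $(T_aT_b)^{12}=1$, where $a$ and $b$ meet once. Then $V$ is the complement of a neighborhood of a fiber in an elliptic K3 surface, so $b_2^+(V)>0$. By (F4), in each $\Spinc$ structure which is torsion on the boundary, the image of the generator of $HF^-(S^3)$ lies in the kernel of $HF^-(T^3)\to HF^\infty(T^3)$, and this kernel is zero. The map $HF^-\to\HF$ commutes with cobordism maps and is onto for $S^3$. This proves the claim for $g=1$.

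For $g\geq2$, let $T_1,\dots,T_{2g+1}$ be the twists along a maximal chain of curves. The relation
\[
(T_1\cdots T_{2g}\,T_{2g+1}^2\,T_{2g}\cdots T_1)^2=1
\]
defines a Lefschetz fibration on $E=\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$. Remove neighborhoods of two regular fibers to obtain a cobordism $Q$ from $\Sigma\times S^1$ to itself. We have
\[
\chi(Q)=8g+4,\qquad\operatorname{sign}(Q)=-(4g+4).
\]
Every class in $H_2(Q)$ is orthogonal in $E$ to the fiber, which is a nonzero class of square zero. Since $b_2^+(E)=1$, the form of $Q$ is negative semi-definite.

The map $F_Q$ preserves the value of $\langle c_1,[\Sigma]\rangle$, so it preserves $A$. By \eqref{degree}, every nonzero term of $F_Q|_A$ has degree
\[
\tfrac14\big(c_1(\mathfrak t)^2+4-4g\big)\leq1-g<0.
\]
Hence any composition of $m$ such maps vanishes on $A$, once $m$ is large enough. Take the $m$-th power of the relation. Then $V$ is the union of $\Sigma\times D^2$ and $m$ copies of $Q$, and the claim follows from the composition law.

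\emph{Step 2. With this choice, $F_W=0$.} The union of $(\Sigma\times[0,1])\times I$ with the 2-handles is a copy of $V$ in $W$. Shrink it slightly so that it lies in the interior. Let $W_1$ be the union of a collar of the incoming end, this copy of $V$, and a tube joining the two. Let $W_2$ be the rest of $W$. Then $W_1=(Y\times I)\natural V$, and (F1) gives
\[
F_W(x)=F_{W_2}(x\otimes\theta_V).
\]
In $W_2$, a fiber of $\partial V$ is homologous to $\Sigma\subset Y$. This surface is null-homologous, because it separates. So every $\Spinc$ structure on $W_2$ has $\langle c_1,[\Sigma]\rangle=0$, and only the component of $\theta_V$ in $A$ contributes. That component is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}(1)]
We show by induction on $g\geq0$ that there is a finite list of pairs of marked handlebodies $(H_a,H_a')$ such that
\begin{equation}\label{bilinear}
\langle X,X'\rangle\leq\sum_a\langle X,H_a\rangle\langle X',H_a'\rangle\qquad\text{for all }X,X'.
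\end{equation}
The theorem follows by letting $\cH$ consist of all the $H_a$ and all the $H_a'$. For $g=0$, \eqref{bilinear} is the K\"unneth formula.

Let $g\geq1$ and $Y=-X\cup X'$. The map $F_W$ of Proposition \ref{vanishing} is a composition of 2-handle maps $F_1,\dots,F_k$. Since it vanishes, $\dim\HF(Y)\leq\sum_i\dim\ker F_i$. By (F2), $\ker F_i$ is a quotient of $\HF(Z_i)$, where $Z_i$ is obtained by $-1$ surgery on $c_1,\dots,c_{i-1}$ and surface-framed surgery on $c_i$.

The first $i-1$ surgeries only change the gluing map. Therefore
\[
Z_i=-(X\cup C_i)\cup(X'\cup C_i'),
\]
where $C_i$ and $C_i'$ are compression bodies between $\Sigma$ and a connected surface of genus $g-1$, and they do not depend on $X$ or $X'$. Apply the inductive hypothesis to each $Z_i$. Filling $C_i$ or $C_i'$ with a handlebody of genus $g-1$ gives a handlebody of genus $g$, so we obtain \eqref{bilinear}.
\end{proof}

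Let $r\geq2$ be the length of the list $\cH$. For $\phi\in\Mod(\Sigma)$, define
\[
\|\phi\|=\sum_{H,H'\in\cH}\langle H,\phi H'\rangle=\sum_{H\in\cH}\|\phi H\|=\|\phi^{-1}\|.
\]
Applying Theorem \ref{coarse}(1) to $\langle H,\phi X\rangle=\langle\phi^{-1}H,X\rangle$ and summing over $H\in\cH$ gives the first of the following inequalities, and the other two follow from it:
\begin{equation}\label{norms}
\|\phi X\|\leq\|\phi\|\,\|X\|,\qquad\|\phi\psi\|\leq\|\phi\|\,\|\psi\|,\qquad\langle X,\phi X'\rangle\leq\|X\|\,\|\phi\|\,\|X'\|.
\end{equation}
The same argument applies to any connected cobordism $P$ from $\Sigma$ to $\Sigma$ in place of $\phi$. It gives a constant $C_P$ such that
\begin{equation}\label{cobordism}
\dim\HF(-X\cup P\cup X')\leq C_P\,\|X\|\,\|X'\|.
\end{equation}

\subsection{Handlebodies in general position}

\begin{lemma}\label{position}
For every $\delta>0$ there are a finite list $\cG$ of marked handlebodies and a number $\epsilon>0$ with the following property. For every marked manifold $X$, a proportion at least $1-\delta$ of the members $H$ of $\cG$ are transverse to $X$ and satisfy $\langle X,H\rangle\geq\epsilon\|X\|$.
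\end{lemma}

We call such a member of $\cG$ \emph{generic for $X$}.

\begin{proof}
Fix a symplectic basis $a_i,b_i$ of $H_1(\Sigma;\mathbb{Z})$. For $j\in\mathbb{Z}$, choose a handlebody $H^{(j)}$ whose Lagrangian is spanned by the vectors $a_i+jb_i$. A given real Lagrangian $L$ is transverse to all but at most $g$ of these. Indeed, the relevant determinant is a polynomial in $j$ of degree at most $g$. It is nonzero at $j=\sqrt{-1}$, because the intersection number $v\cdot\bar v$ vanishes on $L\otimes\mathbb{C}$ but not on any nonzero vector in the span of the $a_i+\sqrt{-1}\,b_i$.

Let $c_1,\dots,c_p$ be the sequence obtained by listing, one after another, a cut system for each member of $\cH$. Choose $q\geq(p+g)/\delta$, and let $\cG$ consist of the handlebodies
\[
T_{c_1}^{k_1}\cdots T_{c_p}^{k_p}H^{(j)},\qquad k_1,\dots,k_p,j\in\{1,\dots,q\}.
\]
Choose the parameters uniformly at random. By the first paragraph, transversality to $X$ fails with probability at most $g/q$.

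Now fix $j$, and place the $c_i$ on successive copies of $\Sigma$ in $-X\cup H^{(j)}$. For $z\in(\mathbb{Z}\cup\{\infty\})^p$, let $f(z)$ be the dimension of $\HF$ after performing the operation $z_i$ along each $c_i$. Choose $H\in\cH$ with $\langle X,H\rangle\geq\|X\|/r$. Let $z_i=\infty$ on the cut system of $H$, and $z_i=0$ elsewhere. By \eqref{cut},
\[
f(z)=\langle X,H\rangle\langle H,H^{(j)}\rangle\geq\|X\|/r.
\]
Replace the $z_i$ by the $k_i$, one at a time. By Lemma \ref{line}, each replacement lowers $f$ by a factor of at most $2q+1$, except with conditional probability at most $1/q$. So with probability at least $1-p/q$ we have $f(k_1,\dots,k_p)\geq\epsilon\|X\|$, where $\epsilon=(2q+1)^{-p}/r$.
\end{proof}

\subsection{Mapping classes for which excision nearly holds}

From now on $g\geq2$. For mapping classes in the Torelli group, the leading term of $\HF$ under large twisting comes from manifolds with $b_1>0$. This is where Theorem \ref{nonzero} is needed.

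\begin{prop}\label{rankone}
Let $H,H'$ be marked handlebodies, let $e\geq1$ be an integer, and let $\eta>0$. There are a number $\kappa\geq1/\eta$ and a mapping class $u$, which is a product of $e$-th powers of elements of $\cI$, such that
\[
\big|\langle X,uX'\rangle-\kappa\,\langle X,H\rangle\langle H',X'\rangle\big|\leq\eta\,\kappa\,\|X\|\,\|X'\|
\]
whenever $X$ is transverse to $H$ and $X'$ is transverse to $H'$.
\end{prop}

\begin{proof}
First we show that for each cut system $\alpha$ there is an $e$-th power $\psi_\alpha$ of an element of $\cI$ such that $-H_\alpha\cup\psi_\alpha H_\alpha$ is irreducible. Write $H_\alpha=S\times I$, where $S$ has genus $\lfloor g/2\rfloor\geq1$. The surface $S$ has one boundary component if $g$ is even, and two if $g$ is odd. Let $\psi\in\cI$ be the separating twist or the bounding pair map along $\partial S\times\{\frac12\}$, and put $\psi_\alpha=\psi^e$. Then $-H_\alpha\cup\psi_\alpha H_\alpha$ is a Dehn filling of $S\times S^1$ along slopes at distance $e$ from the circle fiber. It is Seifert fibered over a closed orientable surface of positive genus, so it is irreducible.

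Write $H=H_\alpha$ and $H'=H_\beta$, and choose $H_\gamma$ transverse to both. For $N$ a power of $2$, let
\[
u=\big(T_\alpha^N\psi_\alpha T_\alpha^{-N}\big)\big(T_\gamma^N\psi_\gamma T_\gamma^{-N}\big)\big(T_\beta^N\psi_\beta T_\beta^{-N}\big).
\]
Since $\cI$ is normal, each factor is the $e$-th power of an element of $\cI$.

We apply Lemma \ref{large} to $Y=-X\cup\psi_\alpha\psi_\gamma\psi_\beta X'$ and the $p=6g$ twisting curves, so that $Y^N=-X\cup uX'$. Each $Y_J$ has the form $-X\cup P_J\cup X'$, where the cobordism $P_J$ does not depend on $N$, $X$ or $X'$. By \eqref{cobordism}, there is a constant $C$, independent of all three, such that
\[
\big|\langle X,uX'\rangle-\dim\HF(Z;R_N)\big|\leq CN^{p-1}\|X\|\,\|X'\|.
\]
By \eqref{cut}, $Z=(-X\cup H)\,\#\,Z_0\,\#\,(-H'\cup X')$, where $Z_0$ is the connected sum of
\[
-H_\alpha\cup\psi_\alpha H_\alpha,\quad-H_\alpha\cup H_\gamma,\quad-H_\gamma\cup\psi_\gamma H_\gamma,\quad-H_\gamma\cup H_\beta,\quad-H_\beta\cup\psi_\beta H_\beta.
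\]
Each of these is irreducible or a rational homology sphere. So $Z_0$ contains no non-separating sphere.

By transversality, the rational second homology of the two outer summands of $Z$ is carried by $X$ and $X'$. These are disjoint from the dual link, so the twisting is trivial on the outer summands. The twisting on $Z_0$ does not depend on $X$ or $X'$. The K\"unneth formula now gives
\[
\dim\HF(Z;R_N)=\kappa\,\langle X,H\rangle\langle H',X'\rangle,\qquad\kappa=\dim\HF(Z_0;R_N).
\]
By Lemma \ref{generic-rank}, $\kappa\geq N^p$. It remains to take $N\geq\max(C,1)/\eta$.
\end{proof}

Fix, once and for all, the list $\cG$ and the number $\epsilon$ given by Lemma \ref{position} for $\delta=4^{-2r}$.

\begin{cor}\label{patterns}
Let $e\geq1$ and $0<\eta\leq\frac12$. For each pair $(H,H')\in\cG\times\cG$ there are a number $\kappa$ and a product $u=u(H,H')$ of $e$-th powers of elements of $\cI$ with the following property. If $H$ is generic for $X$ and $H'$ is generic for $X'$, then
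\begin{gather}
1-\eta\leq\frac{\langle X,uX'\rangle}{\kappa\,\langle X,H\rangle\langle H',X'\rangle}\leq1+\eta,\label{factor}\\
\langle X,uX'\rangle\geq\frac1{2\eta}\,\|X\|\,\|X'\|.\label{gain}
\end{gather}
\end{cor}

\begin{proof}
Apply Proposition \ref{rankone} with $\eta\epsilon^2$ in place of $\eta$. Then use $\langle X,H\rangle\langle H',X'\rangle\geq\epsilon^2\|X\|\,\|X'\|$ and $\kappa\epsilon^2\geq1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}(2)]
Let $\Phi$ consist of the elements $u(H,H')$ for $e=1$ and $\eta=\frac12$. Every marked manifold has a generic handlebody in $\cG$, so the lower bound follows from \eqref{gain}. The upper bound follows from \eqref{norms}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Section4}\label{sec4}

Let $\mu$ be admissible, and let $\Gamma$ be the group generated by its support. By a \emph{word} we mean a word in the support of $\mu$. Choose a word of length $l_0\geq1$ which represents the identity. Choose $e_0\geq1$ such that $\phi^{e_0}\in\Gamma$ for all $\phi\in\cI$, and put $e=e_0l_0$. The $e$-th power of any element of $\cI$ is then represented by a word whose length is divisible by $l_0$.

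Given $\eta\in(0,\frac12]$, take the elements $u(H,H')$ of Corollary \ref{patterns} for this $e$. After padding by words representing the identity, we can represent all of them, and also the identity, by words of one length $l$. Let $\nu$ be the law of the word for $u(H,H')$ when $H$ and $H'$ are chosen from $\cG$ independently and uniformly.

\begin{lemma}\label{block}
There are $C,c>0$, depending on $\mu$ and $\eta$, with the following property. Let $X_1,\dots,X_r$ and $X_1',\dots,X_r'$ be marked manifolds, and let $1\leq k\leq n$. With probability at least $1-Ce^{-ck}$, the word $s_1\cdots s_n$ can be cut into three consecutive subwords
\[
w_n=v\,u(H,H')\,v',
\]
where the first two have total length at most $k$, the handlebody $H$ is generic for every $v^{-1}X_i$, and $H'$ is generic for every $v'X_i'$.
\end{lemma}

\begin{proof}
Every word of length $l$ has positive probability. So for some $\rho>0$ the law of such a word can be written as $\rho\nu+(1-\rho)\nu'$, where $\nu'$ is a probability measure. We can therefore sample the first $\lfloor k/l\rfloor$ blocks of $l$ letters as follows. Declare each block \emph{special} with probability $\rho$, independently. Give each special block an independent uniform label $(H,H')$ and fill it with the word for $u(H,H')$. Fill the other blocks according to $\nu'$.

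Condition on the set of special blocks and on all letters outside them. Let $m$ be the number of special blocks. Each special block gives a factorization $w_n=v\,u(H,H')\,v'$. It can fail to have the required properties in $2r$ ways, one for each $X_i$ and one for each $X_i'$.

Consider the failure associated to $X_i$. The manifold $v^{-1}X_i$ depends only on the labels of earlier blocks. Reveal the labels from left to right. By Lemma \ref{position}, the probability that this failure occurs at every block in a given set $J$ of special blocks is at most $\delta^{|J|}$. The same bound holds for the failure associated to $X_i'$, by revealing the labels from right to left.

If every special block fails, then one of the $2r$ failures occurs on a set of at least $m/2r$ blocks. The probability of this is at most
\[
2r\cdot2^m\cdot\delta^{m/2r}=2r\cdot2^{-m}.
\]
Finally, $\bE[2^{-m}]=(1-\rho/2)^{\lfloor k/l\rfloor}$.
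\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{block} with $k=n$, using lists which contain $X_1,X_3$ on the left and $X_2,X_4$ on the right. Outside an event of probability at most $Ce^{-cn}$, we obtain a single factorization $w_n=v\,u(H,H')\,v'$ which works for all four manifolds. For $i\in\{1,3\}$ and $j\in\{2,4\}$, \eqref{factor} shows that $\langle X_i,w_nX_j\rangle$ lies between $1-\eta$ and $1+\eta$ times
\[
\kappa\,\langle v^{-1}X_i,H\rangle\,\langle H',v'X_j\rangle.
\]
These factors cancel in the ratio
\[
\frac{\dim\HF(Y_1)}{\dim\HF(Y_2)}=\frac{\langle X_1,w_nX_2\rangle\langle X_3,w_nX_4\rangle}{\langle X_1,w_nX_4\rangle\langle X_3,w_nX_2\rangle}.
\]
So the ratio lies between $\big(\frac{1-\eta}{1+\eta}\big)^2$ and $\big(\frac{1+\eta}{1-\eta}\big)^2$. Since $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Applications}\label{sec5}

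Throughout this section $\mu$ is admissible. Put $\xi(\phi)=\log\|\phi\|\geq0$ and $\xi_n=\xi(w_n)$. By \eqref{norms}, $\xi$ is subadditive. Choose $a>0$ such that $\xi\leq a$ on the identity and on the support of $\mu$. We first show that the last inequality in \eqref{norms} is usually close to an equality.

\begin{prop}\label{tail}
There are $C,c>0$ such that, for all marked manifolds $X,X'$ and all $1\leq k\leq n$,
\[
\bP\Big(\langle X,w_nX'\rangle<e^{-4ak}\,\|X\|\,\|w_n\|\,\|X'\|\Big)\leq Ce^{-ck}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{block} with $\eta=\frac12$. When the factorization $w_n=vuv'$ exists, \eqref{gain} and \eqref{norms} give
\begin{equation}\label{onesided}
\langle X,w_nX'\rangle\geq\|v^{-1}X\|\,\|v'X'\|\geq\frac{\|X\|\,\|w_nX'\|}{\|v\|\,\|vu\|}\geq e^{-2ak}\,\|X\|\,\|w_nX'\|.
\end{equation}
The law of $s_1^{-1}$ is also admissible, so the same argument applies to $w_n^{-1}$. Outside an event of probability exponentially small in $k$, it gives
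\[
\langle X',w_n^{-1}H\rangle\geq e^{-2ak}\|X'\|\,\|w_n^{-1}H\|\qquad\text{for every }H\in\cH.
\]
Summing over $H$ yields $\|w_nX'\|\geq e^{-2ak}\|X'\|\,\|w_n\|$. Combine this with \eqref{onesided}.
\end{proof}

\begin{cor}\label{defect}
Let $w$ and $w'$ be independent random words of lengths $n,n'\geq1$, and let
\[
\Delta=\xi(w)+\xi(w')-\xi(ww')\geq0.
\]
Then $\bE[\Delta^2]\leq C_1$, where $C_1$ depends only on $\mu$.
\end{cor}

\begin{proof}
Condition on $w'$, and choose $H'\in\cH$ with $\|w'H'\|\geq\|w'\|/r$. Apply Proposition \ref{tail} to some $X\in\cH$ and to $X'=w'H'$. Since $\|ww'\|\geq\langle X,wX'\rangle$, we obtain
\[
\bP(\Delta>4ak+\log r)\leq Ce^{-ck}\qquad\text{for }1\leq k\leq n.
\]
Also $\|w'\|\leq\|w\|\,\|ww'\|$, so $\Delta\leq2an$ always holds. Thus $\Delta$ has an exponential tail, uniformly in $n$ and $n'$.
\end{proof}

The next lemma compares $\|\phi\|$ with the norm on homology. We give $H_1(\Sigma;\mathbb{R})$ the inner product for which a symplectic basis is orthonormal.

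\begin{lemma}\label{homology}
There is a constant $C_2$ such that $|\phi|\leq C_2\|\phi\|$ for all $\phi\in\Mod(\Sigma)$.
\end{lemma}

\begin{proof}
For a marked handlebody $H$, let $\omega_H\in\Lambda^gH_1(\Sigma;\mathbb{Z})$ be the wedge product of the curves in a cut system for $H$. The number $|\omega_H\wedge\phi\,\omega_{H'}|$ is the order of $H_1(-H\cup\phi H';\mathbb{Z})$ if this group is finite, and is zero otherwise. Hence
\begin{equation}\label{order}
|\omega_H\wedge\phi\,\omega_{H'}|\leq\langle H,\phi H'\rangle\leq\|H\|\,\|\phi\|\,\|H'\|.
\end{equation}
By the singular value decomposition in $\mathrm{Sp}(2g,\mathbb{R})$, we have $|\phi|=|\omega\wedge\phi\,\omega'|$ for unit vectors $\omega,\omega'$ which represent Lagrangian subspaces. The Lagrangians of handlebodies are dense, so $\omega$ and $\omega'$ lie in the span of the $\omega_H$. Expand them in a fixed basis of this span consisting of vectors $\omega_H$. The coefficients are bounded, and the lemma follows from \eqref{order}.
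\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By \eqref{norms} and Proposition \ref{tail}, the difference $\log\dim\HF(Y_n)-\xi_n$ is bounded in probability. Taking $k$ to be a large multiple of $\log n$ and using the Borel--Cantelli lemma, it is also $O(\log n)$ almost surely. So it suffices to prove the theorem for $\xi_n$.

\emph{Step 1. The law of large numbers.} By Kingman's subadditive ergodic theorem, $\xi_n/n$ converges almost surely to a constant $h$. By Corollary \ref{defect}, the sequence $\bE\xi_n$ is subadditive and $\bE\xi_n-\sqrt{C_1}$ is superadditive. Therefore
\begin{equation}\label{mean}
hn\leq\bE\xi_n\leq hn+\sqrt{C_1}.
\end{equation}

\emph{Step 2. The central limit theorem.} Write $\sd$ for standard deviation. Fix $b\geq1$ and let $k=\lfloor n/b\rfloor$. Cut the word into $k$ pieces of length $b$ and at most one shorter piece. Let $S$ be the sum of $\xi$ over the pieces. Merge adjacent pieces in pairs, and repeat until a single piece remains. Then $S-\xi_n$ is the sum of the defects $\Delta$ of all the merges. In round $j$ there are at most $2^{1-j}(k+1)$ merges, and their defects are independent. By Corollary \ref{defect},
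\[
\sd(S-\xi_n)\leq\sum_{j\geq1}\big(C_12^{1-j}(k+1)\big)^{1/2}\leq C_3\sqrt{k+1},
\]
where $C_3$ does not depend on $b$ or $n$. Up to a bounded term, $S$ is a sum of $k$ independent copies of $\xi_b$. Hence
\[
\limsup_{n\to\infty}\left|\frac{\sd(\xi_n)}{\sqrt n}-\frac{\sd(\xi_b)}{\sqrt b}\right|\leq\frac{C_3}{\sqrt b}.
\]
It follows that $\sigma=\lim\sd(\xi_n)/\sqrt n$ exists, and that
\begin{equation}\label{variance}
\big|\sd(\xi_b)-\sigma\sqrt b\,\big|\leq C_3\qquad\text{for all }b.
\end{equation}
Apply the classical central limit theorem to $S$, and then let $b\to\infty$. Together with \eqref{mean}, this shows that $(\xi_n-hn)/\sqrt n$ converges in law to a centered Gaussian of variance $\sigma^2$.

For the last two steps, let $\eta$ be small and put $M=\log(1/2\eta)$. Let $u=u(H,H')$ be as in Section \ref{sec4}. Suppose that $H$ is generic for $v^{-1}X$ and that $H'$ is generic for $v'X$, for every $X\in\cH$. Summing \eqref{gain} over $\cH\times\cH$ gives
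\begin{equation}\label{jump}
\xi(vuv')\geq M+\xi(v)+\xi(v').
\end{equation}
The constants in \eqref{mean}, \eqref{variance} and Lemma \ref{homology} do not depend on $\eta$, while $M$ can be made as large as we like.

\emph{Step 3. $\sigma>0$.} Let $\nu_0$ be the point mass at a word of length $l$ representing the identity. Decompose the law of a block as in the proof of Lemma \ref{block}, but with $\frac12(\nu+\nu_0)$ in place of $\nu$. For large $n$, there is a special block with probability at least $\frac12$. Condition on the position of the first special block and on all letters outside it. This fixes the words $v$ and $v'$ on its two sides.

With conditional probability $\frac12$ the block is the identity word, and then $\xi_n\leq\xi(v)+\xi(v')$. With conditional probability at least $\frac12(1-2r\delta)\geq\frac14$, the inequality \eqref{jump} holds. So the conditional variance of $\xi_n$ is at least $M^2/8$. Hence $\sd(\xi_n)\geq M/4$ for all large $n$. Since $M$ is arbitrary, \eqref{variance} rules out $\sigma=0$.

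\emph{Step 4. $h>h_0$.} Let $D_n=\xi_n-\log|w_n|$. By Lemma \ref{homology}, $D_n\geq-\log C_2$. By Lemma \ref{block}, with probability tending to $1$ there is a factorization $w_n=vuv'$ for which \eqref{jump} holds. Since $u$ lies in the Torelli group,
\[
|w_n|\leq|v|\,|v'|\leq C_2^2\,\|v\|\,\|v'\|.
\]
So $D_n\geq M-2\log C_2$ with probability tending to $1$. As $M$ is arbitrary and $D_n$ is bounded below, $\bE D_n\to\infty$.

On the other hand, $\bE\log|w_n|\geq h_0n$ by subadditivity. So \eqref{mean} gives
\[
\bE D_n\leq(h-h_0)n+\sqrt{C_1}.
\]
This forces $h>h_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{splittings}]
When $H_1(Y_n;\mathbb{Z})$ is finite, its order is $|\omega_X\wedge w_n\omega_{X'}|$, which is at most a constant times $|w_n|$. So (1) holds for any $c<h-h_0$. In the situation of (2), each $w_n$ acts trivially on homology, so $Y_n$ is an integer homology sphere, and $h>h_0=0$. In the situation of (3), $Y_n$ is hyperbolic with probability tending to $1$ \cite{Ma}, and its volume divided by $n$ converges to a positive constant \cite{Vi}. Now apply Theorem \ref{limit}(1).
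\end{proof}

\begin{remark}
Some hypothesis on the support of $\mu$ is needed in Theorem \ref{limit}. If every element of the support extends over $X'$, then $Y_n$ does not depend on $n$. For the iterates of a single mapping class $\phi$, Theorem \ref{coarse} still gives information. By \eqref{norms}, the limit of $\|\phi^n\|^{1/n}$ exists and is an upper bound for $\limsup\langle X,\phi^nX'\rangle^{1/n}$ for all $X$ and $X'$. This bound is attained by a pair of handlebodies from $\cH$. We do not know how this number depends on the dynamics of $\phi$, and we have not computed $h$ for any admissible measure.
\end{remark}

\begin{thebibliography}{LMW}

\bibitem[AMS]{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem[AL]{AL} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible tangles}, Ann. Inst. Fourier 69 (2019).

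\bibitem[Ba]{Ba} N. Bagherifard, \emph{An excision theorem in Heegaard Floer theory}, arXiv:2410.20307.

\bibitem[BD]{BD} P. Braam and S. Donaldson, \emph{Floer's work on instanton homology, knots and surgery}, in The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem[DT]{DT} N. Dunfield and W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).

\bibitem[DW]{DW} N. Dunfield and H. Wong, \emph{Quantum invariants of random 3-manifolds}, Algebr. Geom. Topol. 11 (2011).

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem[Go]{Go} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).

\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

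\bibitem[HM]{HM} M. Hedden and T. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. 324 (2018).

\bibitem[Jo]{Jo} D. Johnson, \emph{The structure of the Torelli group I}, Ann. of Math. 118 (1983).

\bibitem[Ko]{Ko} E. Kowalski, \emph{The large sieve and its applications}, Cambridge Univ. Press, 2008.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

\bibitem[LOT]{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem[LMW]{LMW} A. Lubotzky, J. Maher and C. Wu, \emph{Random methods in 3-manifold theory}, Proc. Steklov Inst. Math. 292 (2016).

\bibitem[Ma]{Ma} J. Maher, \emph{Random Heegaard splittings}, J. Topol. 3 (2010).

\bibitem[MS]{MS} P. Mathieu and A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020).

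\bibitem[Ni]{Ni} Y. Ni, \emph{Non-separating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[OS5]{OS5} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

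\bibitem[Vi]{Vi} G. Viaggi, \emph{Volumes of random 3-manifolds}, J. Topol. 14 (2021).

\bibitem[Ye]{Ye} F. Ye, Ph.D. thesis, University of Cambridge, 2022.

\bibitem[Ze]{Ze} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}
\end{document}
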